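\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\HH{{\mathbb H}}
\def\ZZ{{\mathbb Z}}\def\FF{{\mathbb F}}
\def\cQ{{\mathcal Q}}\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cW{{\mathcal W}}
\def\cF{{\mathcal F}}\def\cZ{{\mathcal Z}}\def\cY{{\mathcal Y}}\def\cP{{\mathcal P}}
\def\U{{\rm U}}\def\SU{{\rm SU}}\def\SO{{\rm SO}}\def\Gr{{\rm Gr}}\def\rH{{\rm H}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sq}{Sq}\DeclareMathOperator{\Ima}{Im}

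\begin{document}
\title{Universal networks on three qubits\\ need seven two-qubit gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting parameters suggests that six two-qubit gates implement any three-qubit unitary,
and numerical experiments have supported this since 1994. We show that no fixed network of
six gates does so: the shortest universal network has seven gates. For three qubits on a
line, seven is also the exact worst-case number of gates when the network may depend on
the unitary.
\end{abstract}

\section{Introduction}

Consider three qubits $A$, $B$ and $C$. A {\it gate} is an arbitrary unitary operator on
two of them. A {\it network} is a finite sequence of pairs of qubits. It is
{\it universal} if every element of $\U(8)$ is a product of gates acting on these pairs, in
this order. A dimension count shows that a universal network has length at least six. In
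\cite{DS}, D.~DiVincenzo and J.~Smolin concluded from numerical experiments that six gates
suffice for every unitary; see also \cite{Bar}. In \cite{YY}, N.~Yu and M.~Ying asked
whether this is true.

Consider now what has been proved. In \cite{CL}, H.~Cha and J.~Lee showed that every
network of length six with distinct consecutive pairs reaches a nonempty open set of
unitaries, and that ten gates always suffice. For CNOT gates, the value $14$ predicted by
the dimension count of \cite{SMB} was recently shown to be correct. Many fixed patterns of
$14$ CNOT gates are proved universal in \cite{CNOT} by computing degrees modulo $2$.

Our purpose is to show that, for general two-qubit gates, the dimension count gives the
wrong answer, and to find the right one.

\begin{theoi}\label{thi:network}
The minimal length of a universal network on three qubits is seven. More precisely:
\begin{enumerate}
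\item Fix the pairs on which the first and the last gates act. Some nonempty open subset
of $\U(8)$ contains no such product of six gates, wherever the four other gates act.
\item The network $(AB,BC,AB,BC,AB,BC,AB)$ is universal.
\end{enumerate}
\end{theoi}

Some of the missing unitaries are easy to describe. Take the identity on the span of
$|000\rangle$ and $|100\rangle$, and $V\in\U(6)$ on its orthogonal complement. By
Theorem~\ref{th:lower} below, for almost every $V$ this unitary is not a product of six
gates beginning and ending on $BC$. With \cite{CL}, Theorem~\ref{thi:network} also shows
that a network whose Jacobian has full rank somewhere need not be universal. This rank
test is used as evidence for the universality of other circuits in \cite{WKK}.

When the qubits lie on a line, we can let the network depend on the unitary:

\begin{theoi}\label{thi:line}
Allow gates on $AB$ and on $BC$ only. Every three-qubit unitary is a product of seven
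gates, and the unitaries which are not products of six gates form a nonempty open set.
\end{theoi}

One version of the question is not settled here. If all three pairs are allowed and the
first and last pairs may depend on the unitary, we only obtain that the worst case is six
or seven.

The lower bounds are our main contribution. The upper bound would also follow from the
universality of the pattern of $14$ CNOT gates obtained by doubling each pair in
Theorem~\ref{thi:network}(2). This pattern may be among those of \cite{CNOT}, so we claim no
priority for the upper bound. We give a proof of it which can be checked by hand.

In Section~\ref{sec:graph}, we restate the problem in terms of a distance between
subalgebras of $M_8(\CC)$. Section~\ref{sec:lower} contains the lower bound. It rests on a
circle of symmetries of the target which fixes none of the circuits implementing it, so
that one parameter is lost. The idea that symmetric unitaries may have no symmetric circuit
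appears in the work of I.~Marvian \cite{Mar}; here we have to control the nonsymmetric
circuits. Section~\ref{sec:upper} contains the upper bound, and
Theorems~\ref{thi:network} and~\ref{thi:line} are deduced in Section~\ref{sec:appl}.

\section{The graph of qubits}\label{sec:graph}

\subsection{Definitions}

Dimensions of sets are real dimensions of semialgebraic sets (see \cite{BCR}), unless
otherwise stated. A {\it plane} of $\CC^n$ is a subspace of complex dimension two.
Orthogonality of operators refers to the trace form.

\begin{defin}
A {\it qubit} is a unital $*$-subalgebra $Q$ of $M_8(\CC)$ isomorphic to $M_2(\CC)$. Its
commutant, isomorphic to $M_4(\CC)$, is denoted by $Q'$. Two qubits are {\it adjacent} if
they commute. We denote by $\cQ$ the resulting graph and by $d$ its distance.
\end{defin}

The three factors of $\CC^8=\CC^2\otimes\CC^2\otimes\CC^2$ give qubits $A$, $B$ and $C$. A
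gate is a unitary element of $A'$, $B'$ or $C'$. The group $\U(8)$ acts transitively on
$\cQ$, which has dimension $45$, and on the set of ordered edges, which has dimension $54$.
Every edge lies in a triangle. The sets $\{d\leq k\}$ are compact and semialgebraic.

For $p\in\RR^3$, set $\sigma(p)=\sum p_k\sigma_k$, where the $\sigma_k$ are the Pauli
matrices. We identify $\Lambda^2(\RR^3\oplus\RR^3)$ with the traceless Hermitian operators
on $\CC^2\otimes\CC^2$ by
\begin{equation}\label{eq:wedge}
(p,q)\wedge(p',q')\longmapsto
\sigma(p\times p')\otimes1+1\otimes\sigma(q\times q')
+\sigma(p)\otimes\sigma(q')-\sigma(p')\otimes\sigma(q).
\end{equation}
Up to a scalar, this is the usual isomorphism $\mathfrak{so}(6)\simeq\mathfrak{su}(4)$.
Hence the neighbours of a qubit $Q$ are parametrized by the Grassmannian $\Gr_3(\RR^6)$, of
dimension $9$. The subspace $L$ corresponds to the algebra spanned by $1$ and $\Lambda^2L$,
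and $L^\perp$ to its commutant in $Q'$. The unitary group of $Q'$ is transitive on the
neighbours of $Q$. We often use the following consequence:
\begin{equation}\label{eq:three}
\parbox{0.8\textwidth}{the neighbours of $Q$ containing a given orthogonal projection of
rank two of $Q'\simeq M_4(\CC)$ form a set of dimension $3$.}
\end{equation}
Indeed, they correspond to the $L$ containing a given two-dimensional subspace.

\subsection{Circuits and walks}

\begin{lemma}\label{lem:walk}
Let $R_1,\dots,R_k\in\{A,B,C\}$ and $U\in\U(8)$. If $U=g_1\cdots g_k$ with unitaries
$g_j\in R_j'$, then $d(R_1,UR_kU^{-1})\leq k-1$. The converse holds if $k\geq3$ and
$R_j\neq R_{j+1}$ for all $j$.
\end{lemma}

\begin{proof}
Set $h_j=g_1\cdots g_j$ and $Q_j=h_jR_jh_j^{-1}$. Then $Q_1=R_1$, and
$Q_{j+1}=h_jR_{j+1}h_j^{-1}$ is equal or adjacent to $Q_j$.

Conversely, using triangles we find a walk $Q_1=R_1,\dots,Q_k=UR_kU^{-1}$ with exactly
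$k-1$ steps. By transitivity on neighbours, we can successively choose
$g_1,\dots,g_{k-1}$ so that $h_jR_{j+1}h_j^{-1}=Q_{j+1}$. Then $h_{k-1}^{-1}U$ normalizes
$R_k$, so it equals $ag_k$ with unitaries $a\in R_k$ and $g_k\in R_k'$. Since
$R_k\subset R_{k-1}'$, we can absorb $a$ into $g_{k-1}$.
\end{proof}

\subsection{The diameter of $\cQ$}

Let $E$ be a plane of $\CC^8$, and let $\cQ_E$ be the set of qubits which preserve $E$.
Such a qubit amounts to a unital $*$-homomorphism from ${\rm End}(E)$ to
${\rm End}(E^\perp)$. Thus $\cQ_E\simeq\U(6)/\U(3)$ has dimension $27$. The next two
theorems show that $\cQ$ has diameter six.

\begin{theo}\label{th:lower}
In the $54$-dimensional manifold $\cQ_E\times\cQ_E$, the pairs at distance at most five form
a closed subset of dimension at most $53$.
\end{theo}

\begin{theo}\label{th:upper}
Any two qubits are at distance at most six.
\end{theo}

\section{Qubits preserving a common plane}\label{sec:lower}

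In this section $E$ is fixed, and $P$ is the orthogonal projection onto $E$. By homogeneity,
the codimension of a unitarily invariant condition on $E$ and a qubit, or an edge, can be
computed with either of them fixed.

\subsection{The rank of a qubit}

Given $Q$, write $\CC^8=\CC^2\otimes\CC^4$ with $Q$ acting on the first factor. A nonzero
vector is a {\it $Q$-product} if it has the form $a\otimes s$. The {\it $Q$-support} of a
set of vectors is the smallest subspace $S\subset\CC^4$ such that $\CC^2\otimes S$ contains
this set.

\begin{defin}
The {\it rank} $r(Q)$ is the complex dimension of the $Q$-support of $E$.
\end{defin}

The qubits of rank one form $\cQ_E$. Complex $4\times4$ matrices of rank at most two have
complex codimension $4$, so the qubits of rank at most two form a set of dimension $37$.

Assume that $r(Q)\leq2$. Then ${\mathbb P}(E)$ is a line in a space
${\mathbb P}(\CC^2\otimes\CC^2)$, where it meets the quadric of products. So either $E$
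contains two independent $Q$-products, or it contains only one up to scalars, say
$a\otimes s$. In the second case the line is tangent to the quadric, and
\begin{equation}\label{eq:tangent}
E=\langle a\otimes s,\ a'\otimes s+a\otimes s'\rangle
\quad\text{with $a$ and $a'$ independent.}
\end{equation}

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item The edges whose two vertices have rank at most two form a set of dimension at most
$42$.
\item If $r(Q)\geq3$, the neighbours of $Q$ of rank at most two form a set of dimension at
most $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, fix the edge $(A,C)$ and let $E$ vary in $\Gr_2(\CC^8)$, of complex
dimension $12$. It suffices to show that the planes with $r(A),r(C)\leq2$ depend on at most
$6$ complex parameters. If $E$ contains $a\otimes s$ with $s$ entangled, its $C$-support is
$a\otimes\CC^2$. Then $E\subset a\otimes\CC^4$, which leaves $1+4$ parameters. Otherwise
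all the $A$-products in $E$ are products of three vectors. If two of them are independent,
we have $3+3$ parameters. If not, $E$ has the form \eqref{eq:tangent} with $s=b\otimes c$.
Write $s'=b'\otimes c+b''\otimes c'$ with $c,c'$ independent. The $C$-support contains
$a\otimes b$, $a'\otimes b+a\otimes b'$ and $a\otimes b''$, so $b''\in\CC b$. Hence
${\mathbb P}(E)$ is tangent to the Segre variety $({\mathbb P}^1)^3$, and we have $3+2$
parameters.

For the second assertion, write $\CC^8=\CC^4\otimes\CC^2$ with $Q$ acting on the last
factor. Since $r(Q)\geq3$, the plane $E$ contains at most one $Q$-product up to scalars. Let
$R$ be a neighbour of rank at most two, and write $\CC^4=\CC^2\otimes\CC^2$ with $R$ acting
on the first factor.

Suppose that some $R$-product $\xi=a\otimes s\in E$ is not a $Q$-product. Its $Q$-support
is then $a\otimes\CC^2$, and $R$ contains the projection onto it. As $[\xi]$ varies in
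${\mathbb P}(E)$, \eqref{eq:three} leaves $2+3$ dimensions for $R$.

Otherwise $E$ has the form \eqref{eq:tangent} for $R$, with $s=b\otimes c$, and
$a\otimes b\otimes c$ is its unique $Q$-product. Contracting $E$ with a nonzero linear form
which kills $c$ gives the multiples of a vector $\eta\in a\otimes\CC^2$. The $Q$-support of
$E$ is spanned by $a\otimes b$, $\eta$ and one more vector, so $a\otimes b$ and $\eta$ are
independent. Thus the plane $a\otimes\CC^2$ depends only on $E$ and $Q$, and
\eqref{eq:three} leaves $3$ dimensions for $R$.
\end{proof}

\subsection{Walks of length two}

\para
Let $\cL$ be the manifold of walks $(Q_0,Q_1,Q_2)$ with $Q_0\in\cQ_E$. It has dimension
$27+9+9=45$. We study the fibres of the map $\lambda:\cL\to\cQ$ which sends a walk to
$Q_2$.

After a unitary change of coordinates, $Q_0=A$, $Q_1=C$ and $E=\CC^2\otimes\psi$ for a
unit vector $\psi\in\CC^2\otimes\CC^2$. We call the walk {\it split} if $\psi$ is a product,
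and {\it entangled} otherwise.

\begin{lemma}\label{lem:split}
A split walk has $r(Q_2)\leq2$. The split walks with given $Q_2$ form a set of dimension at
most $12$, and at most $6$ if $r(Q_2)=2$.
\end{lemma}

\begin{proof}
Let $\psi=b\otimes c$. The subspace $\CC^4\otimes c$ contains $E$ and is preserved by
$Q_2$, so $r(Q_2)\leq2$. If equality holds, this subspace is the span of $Q_2E$. Since $Q_1$
contains the projection onto it, $Q_1$ then varies in dimension at most $3$ instead of $9$.
Finally $Q_0$ commutes with the projection onto the span $\CC^2\otimes b\otimes\CC^2$ of
$Q_1E$. So it varies in dimension at most $3$ when $Q_1$ is given, by \eqref{eq:three}
applied to its commutant in $Q_1'$.
\end{proof}

\para\label{par:conormal}
Call a Hermitian operator $X$ {\it off-diagonal} if $PXP=(1-P)X(1-P)=0$. Let $\cN$ be the
space of off-diagonal $X$ orthogonal to $Q_0'$, $Q_1'$ and $Q_2'$. One can move the whole
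walk by the stabilizer of $E$, and the part which follows $Q_j$ by the unitary group of
$Q_j'$. Hence the annihilator of the image of the tangent map $T\lambda$ embeds in $\cN$.
As $\dim\cL=\dim\cQ$, we get $\dim\ker T\lambda\leq\dim\cN$. Therefore, on a subset of
$\cL$ where $\dim\cN\leq\kappa$, the fibres of $\lambda$ have dimension at most $\kappa$.

\begin{lemma}\label{lem:conormal}
Let $E=\CC^2\otimes\psi$ with $\psi$ entangled. The off-diagonal operators orthogonal to
$A'$ and $C'$ are the
$$X=i\Big[\sum_{k=1}^3\sigma_k\otimes1\otimes\sigma(h_k),\,P\Big],$$
with uniquely determined $h_1,h_2,h_3\in\RR^3$.
\end{lemma}

\begin{proof}
An off-diagonal operator orthogonal to $A'$ has the form $\sum_{k=1}^3\sigma_k\otimes X_k$,
where $X_k=\varphi_k\psi^*+\psi\varphi_k^*$ and $\varphi_k\perp\psi$. Since $\psi$ is
entangled, $\varphi_k=(1\otimes m_k)\psi$ for a unique matrix $m_k$. Orthogonality to $C'$
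means that the partial traces $\tr_CX_k$ vanish, that is, $m_k+m_k^*=0$. Then
$X_k=[1\otimes m_k,\psi\psi^*]$. Conversely such commutators satisfy all the conditions,
and they determine $m_k$ up to a scalar matrix.
\end{proof}

\para
Consider an entangled walk. Define $n\in\RR^3$ and $S\in{\rm End}(\RR^3)$ by
$$\psi^*(1\otimes\sigma(v))\psi=n\cdot v,\qquad
\psi^*(\sigma(q)\otimes\sigma(v))\psi=Sq\cdot v.$$
For $\psi=\cos\theta|00\rangle+\sin\theta|11\rangle$ one has
$S={\rm diag}(\sin2\theta,-\sin2\theta,1)$. So $S$ is invertible, by the Schmidt
decomposition. Let $L_0\in\Gr_3(\RR^3\oplus\RR^3)$ correspond to the commutant of $Q_2$ in
$C'$, and set $L=(1\oplus S)L_0$. On entangled vectors, $\psi\mapsto n$ is a submersion onto
the open unit ball. Thus codimensions in $\cL$ can be computed in the space of pairs
$(n,L)$.

Let $X$ be as in Lemma~\ref{lem:conormal}, and set $h(p)=\sum p_kh_k$. If $b$ is the
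operator \eqref{eq:wedge}, then $\tr(X(b\otimes\sigma(v)))$ is a nonzero constant times
$$\sum_k\psi^*\big(\tr_A(b\,\sigma_k)\otimes\sigma(v\times h_k)\big)\psi,$$
and $\frac12\tr_A(b\,\sigma_k)=(p\times p')_k+\sigma(p_kq'-p_k'q)$. It follows that
$X\in\cN$ if and only if
\begin{equation}\label{eq:system}
h(p\times p')\times n+h(p)\times q'-h(p')\times q=0
\qquad\text{for all }(p,q),(p',q')\in L.
\end{equation}

\begin{lemma}\label{lem:table}
The entangled walks are partitioned into nine semialgebraic sets. Each has codimension at
least $c$ in $\cL$ and satisfies $\dim\cN\leq\kappa$, where:
$$
\begin{array}{c|ccccccccc}
\text{type}&1&2&3&4&5&6&7&8&9\\\hline
c&0&2&6&12&1&2&5&4&9\\
\kappa&1&3&5&9&2&3&5&6&9
\end{array}
$$
Moreover $r(Q_2)=4$ in type $4$, $r(Q_2)\leq2$ in type $8$, and $r(Q_2)=1$ in type $9$.
\end{lemma}

\begin{proof}
We distinguish cases according to the rank of the projection of $L$ to the first $\RR^3$.

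{\it Rank three.} Here $L=\{(p,Mp)\}$. Identify $\RR^3$ with the imaginary quaternions
$\Ima\HH$, and define $\mu:\RR^3\to\HH$ and $k:\RR^3\to\Ima\HH$ by
$\mu(\xi)=n\cdot\xi+M^T\xi$ and $k=h^T$. Taking the scalar product of \eqref{eq:system}
with $\xi\times\eta$ turns it into
\begin{equation}\label{eq:quat}
k(\xi)\mu(\eta)-k(\eta)\mu(\xi)\in\RR\qquad\text{for all }\xi,\eta.
\end{equation}
Types $1,2,3,4$ are those where $\mu$ has rank $3,2,1,0$. Their codimensions are
$0,2,6,12$.

In type $1$, the image of $\mu$ is $(\Ima\HH)g$ for a unit quaternion $g$. Replace
$(k,\mu)$ by $(gk,\mu g^{-1})$ and change coordinates in the source. Then $\mu$ is the
identity of $\Ima\HH$, and $k$ takes values in $g\Ima\HH$. For $\zeta\in\Ima\HH$, the map
$k(\xi)=\xi\zeta$ solves \eqref{eq:quat}. There are no other $\HH$-valued solutions. Indeed,
after subtracting one of these we may assume that $k$ has imaginary values; then
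$k(\xi)\times\eta+\xi\times k(\eta)=0$, that is $k^T=(\tr k)1$, so $k=0$. Finally
$\xi\mapsto\xi\zeta$ takes values in $g\Ima\HH$ only if $\zeta\in\RR g$. Hence
$\dim\cN\leq1$.

In types $2$ and $3$, choose a basis of $\RR^3$ whose last vectors span $\ker\mu$, and let
$\mu_j,k_j$ be the images of its vectors. In type $2$, both $k_3\mu_1$ and $k_3\mu_2$ are
real, so $k_3=0$. The map $(k_1,k_2)\mapsto\Ima(k_1\mu_2-k_2\mu_1)$ is onto: if some
$\mu_j$ has a nonzero real part, the corresponding term alone is onto, and otherwise the
image is $\mu_1^\perp+\mu_2^\perp$. Hence $\dim\cN=3$. In type $3$, $k_2$ and $k_3$ lie in
$\RR\mu_1^{-1}$, so $\dim\cN\leq5$. In type $4$ we have $Q_2=B$, which has rank $4$.

{\it Rank two.} After a rotation, $L$ is spanned by $(e_1,q_1)$, $(e_2,q_2)$ and $(0,q_3)$.
This is a condition of codimension one. The system \eqref{eq:system} says that
$h_1=\alpha_1q_3$, $h_2=\alpha_2q_3$ and
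$$h_3\times n+q_3\times(\alpha_1q_2-\alpha_2q_1)=0.$$
These are three equations in five unknowns. Types $5,6,7$ are those where their rank is
$3$, is $2$, or is at most $1$. The rank is $3$ when the $q_j$ are independent and
$n\notin\RR q_3$. It is at most $1$ only when $n=0$ and the $q_j$ are dependent. This gives
the stated values.

{\it Rank one.} This is type $8$, of codimension $4$. Here $L$ is spanned by $(p,q)$,
$(0,q_1)$ and $(0,q_2)$, and \eqref{eq:system} says that $h(p)=0$. Moreover
$L_0^\perp\subset\RR^3\oplus\RR v$ for some $v$, so $Q_2E$ is contained in
$\CC^2\otimes\langle\psi,(\sigma(v)\otimes1)\psi\rangle$. Thus $r(Q_2)\leq2$.

{\it Rank zero.} This is type $9$, where $Q_2=A$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

\para
We need one more bound.

\begin{lemma}\label{lem:isotropic}
Let $X\neq0$ be off-diagonal and orthogonal to $Q$ and $Q'$. The neighbours $R$ of $Q$ such
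that $X$ is orthogonal to $R'$ form a set of dimension at most $6$.
\end{lemma}

\begin{proof}
Write $X=\sum_{k=1}^3\sigma_k\otimes Y_k$ in $Q\otimes Q'$. The $Y_k$ are traceless, and we
view them as skew forms on $\RR^6$. Let $L$ correspond to the commutant of $R$ in $Q'$. The
condition says that $L$ is isotropic for all forms in the span of the $Y_k$.

A form of rank $6$ has a $6$-dimensional Lagrangian Grassmannian. For a form of rank $4$,
either $L$ meets the kernel in a line, which gives dimension $1+3+2$, or $L$ contains the
kernel, which gives dimension $3$. So assume that all nonzero forms in the span have rank
$2$. A form of rank $2$ corresponds to an invertible operator, whereas $X$ has rank at most
$4$. Hence the span is not a line, and it contains $\alpha\wedge\beta$ and
$\alpha\wedge\gamma$ with $\alpha,\beta,\gamma$ independent. Then either
$L\subset\ker\alpha$, which gives dimension $6$, or the restrictions of
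$\alpha,\beta,\gamma$ to $L$ span a line, which gives dimension $5$.
\end{proof}

\para
Let $\cW$ be the set of walks $(Q_0,\dots,Q_5)$ with $Q_0,Q_5\in\cQ_E$.

\begin{lemma}\label{lem:dim}
We have $\dim\cW\leq54$.
\end{lemma}

\begin{proof}
An element of $\cW$ consists of two walks $\ell=(Q_0,Q_1,Q_2)$ and $\ell'=(Q_5,Q_4,Q_3)$ of
$\cL$ with adjacent ends. We partition $\cW$ according to $r(Q_2)$, $r(Q_3)$ and the types
of $\ell$ and $\ell'$, counting split walks as a tenth type. Let $D$ be the dimension of one
part. For entangled walks, let $(c,\kappa)$ and $(c',\kappa')$ be the entries of
Lemma~\ref{lem:table}. We bound $D$ by choosing first one half, then the end of the other
half, then a point in a fibre of $\lambda$. By symmetry, assume that $r(Q_2)\leq r(Q_3)$.

Lemmas~\ref{lem:split} and~\ref{lem:table} show that all fibres of $\lambda$ have dimension
at most $12$. Over a qubit of rank at least two, they have dimension at most $6$ once type
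$4$ is removed. Type $4$ does not occur in rank two.

{\it Case $r(Q_2)=1$.} Two commuting qubits cannot preserve the same plane, so
$r(Q_3)\geq2$. If $\ell'$ is not of type $4$, then $D\leq(27+12)+9+6=54$. If it is,
starting from $\ell'$ gives $D\leq33+9+12=54$.

{\it Case $r(Q_2)=r(Q_3)=2$.} Lemma~\ref{lem:rank}(1) gives $D\leq42+6+6=54$.

{\it Case $r(Q_2)=2$ and $r(Q_3)\geq3$.} The walk $\ell'$ is entangled. If $\kappa'\leq2$,
then $D\leq(37+6)+9+2=54$. Otherwise $c'\geq2$. Starting from $\ell'$ and using
Lemma~\ref{lem:rank}(2), we get $D\leq43+5+6=54$.

{\it Case $r(Q_2)\geq3$.} Both halves have types among $1,\dots,7$. For these types
$\kappa\leq c+1$, with equality only if $\kappa\leq3$. We have $D\leq54-c+\kappa'$ and
$D\leq54-c'+\kappa$. Suppose that $D\geq55$. Then
$$\kappa'\geq c+1\geq\kappa\geq c'+1\geq\kappa',$$
so equality holds throughout and $\kappa'\leq3$.

The walks of length five starting in $\cQ_E$ form a manifold of dimension $72$. In it, $\cW$
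is the inverse image under the endpoint map of $\cQ_E$, which has codimension $18$. Near a
point where this map is transverse to $\cQ_E$, the set $\cW$ has dimension $54$. At any
other point, as in~\ref{par:conormal}, there is an off-diagonal $X\neq0$ orthogonal to all
the $Q_j'$. In particular $X$ lies in the space $\cN$ of $\ell$, and is orthogonal to
$Q_2\subset Q_1'$, to $Q_2'$ and to $Q_3'$. Choose successively $\ell$, the line $\RR X$,
the qubit $Q_3$ and $\ell'$. By Lemma~\ref{lem:isotropic}, the nontransverse points of our
part form a set of dimension at most
$$(45-c)+(\kappa-1)+6+\kappa'=51+\kappa'\leq54.$$
This contradicts $D\geq55$.
\end{proof}

\para
The circle of unitaries $e^{i\theta P}$ acts on $\cW$ and fixes $Q_0$ and $Q_5$. We claim
that it has no fixed point. If it normalized $Q_1$, then $[P,\cdot]$ would be a derivation
of $Q_1$, so $P$ would lie in $Q_1+Q_1'$. In coordinates where $Q_0=A$ and $Q_1=C$, we have
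$P=1\otimes\psi\psi^*$. We would get $\psi\psi^*=b\otimes1+1\otimes c$ with $b$ and $c$
Hermitian. The spectrum of such a sum is symmetric about its mean, and $(1,0,0,0)$ is not.
The claim follows.

Thus every nonempty fibre of $\cW\to\cQ_E\times\cQ_E$ has dimension at least one. By
Lemma~\ref{lem:dim}, the image has dimension at most $53$. Since shorter walks can be
lengthened to five steps, this image is the set of pairs at distance at most five.
Theorem~\ref{th:lower} is proved.\qed

\section{A tower of Grassmannians}\label{sec:upper}

In the manner of R.~Bott and H.~Samelson \cite{BS}, we parametrize walks by an iterated
Grassmann bundle. As in \cite{CNOT}, surjectivity is detected modulo $2$. Cohomology has
coefficients in $\FF_2$ unless otherwise stated, and we refer to \cite{MS} for
Stiefel--Whitney classes and Wu's formula. Lower-case letters are given new meanings in this
section.

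\subsection{Characteristic classes}

\para
Let $H\subset\SU(8)$ be the image of $\SU(2)\times\SU(4)$, acting on $A$ and $BC$. Let
$K\subset H$ be generated by $\SU(2)^{\otimes3}$ and the scalar $i$. Set $\cZ=\SU(8)/H$ and
$\cF=\SU(8)/K$. The closed connected manifold $\cZ$ has dimension $45$, and it maps onto
$\cQ$ by $gH\mapsto gAg^{-1}$.

The permutations of the three factors lie in $\SU(8)$ and normalize $K$, so they act on
$\cF$ on the right. Let $\pi_A:\cF\to\cZ$ be the projection, and let $\pi_C$ be its
composition with the exchange of $A$ and $C$. The two images of $gK$ give the adjacent
qubits $gAg^{-1}$ and $gCg^{-1}$. For a class $\xi$ on $\cZ$, we write $\xi_A$ and $\xi_C$
for its two pullbacks.

The homomorphism $H\to\SO(3)\times\SO(6)$ defines real bundles $\mathcal A$ and
$\mathcal V$ on $\cZ$, of ranks $3$ and $6$. Their sum is spin, since
$H={\rm Spin}(3)\cdot{\rm Spin}(6)\subset{\rm Spin}(9)$. So its Stiefel--Whitney classes of
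degrees $2$, $3$ and $5$ vanish. Hence the total classes of $\mathcal A$ and $\mathcal V$
have the form
$$1+u+v\qquad\text{and}\qquad1+u+v+f+e,$$
where $u,v,f,e$ have degrees $2,3,4,6$. We set $w=f+u^2$. It is the fourth
Stiefel--Whitney class of $\mathcal A\oplus\mathcal V$.

The homomorphism $K\to\{\pm1\}\times\SO(3)^3$, with $i\mapsto(-1,1)$, defines on $\cF$ a
line bundle $\chi$ of class $t$, and bundles $\mathcal A,\mathcal B,\mathcal C$ of total
classes $1+u_Q+v_Q$ for $Q=A,B,C$. We have
$\pi_A^*\mathcal V=(\chi\otimes\mathcal B)\oplus(\chi\otimes\mathcal C)$, and this splitting
identifies $\pi_A$ with the bundle $\Gr_3(\mathcal V)$. Set $p_Q=t^3+tu_Q+v_Q$. The total
class of $\chi\otimes\mathcal B$ is $1+t+(t^2+u_B)+p_B$, and similarly for $\mathcal C$.
Whitney's formula becomes
\begin{equation}\label{eq:whitney}
\begin{gathered}
u_A+u_B+u_C=t^2,\qquad v_A+v_B+v_C=0,\qquad(t^2+u_B)p_C=(t^2+u_C)p_B,\\
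w_A=u_Au_B+u_Au_C+u_Bu_C+tp_A,\qquad e_A=p_Bp_C.
\end{gathered}
\end{equation}
In particular $p_A+p_B+p_C=0$. These relations remain true after permuting $A$, $B$ and
$C$.

\para
Call a polynomial in $t$ and in classes of $\cZ$ {\it balanced} if it has the same value on
$\cF$ whether these classes are pulled back by $\pi_A$ or by $\pi_C$.

\begin{lemma}\label{lem:balanced}
The classes $ev$ and $w^2+eu$ are balanced, as are
$$\hat w=w+t^2u+tv,\qquad\hat e=e+v^2+t^2u^2.$$
There are classes $x,y,z$ on $\cZ$, of degrees $3,5,9$, such that the following are
balanced:
$$\hat x=x+tu,\qquad\hat y=y+tu^2+t^2v,\qquad\hat z=z+tu^4+t^4uv.$$
\end{lemma}

\begin{proof}
By \eqref{eq:whitney}, $w_A+w_C=tp_B$ and $e_A+e_C=p_B^2$, with
$p_B=t(u_A+u_C)+v_A+v_C$. This deals with $\hat w$ and $\hat e$. The differences between
the two pullbacks of $ev$ and of $w^2+eu$ are $tp_B\delta$ and $p_B\delta$, where
$\delta=(t^2+u_A)p_C+(t^2+u_C)p_A=0$.

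Let $\nu\in\rH^4(BH,\ZZ)$ be half the first Pontryagin class of the spin bundle
$\mathcal A\oplus\mathcal V$; it reduces to $w$. The second Chern class of the
representation $\CC^8$ equals $-2\nu$. Indeed $\rH^4(BH,\ZZ)$ is torsion free, and both
classes restrict to $4c_2$ on $B\SU(2)$ and to $2c_2$ on $B\SU(4)$. This representation
gives a trivial bundle on $\cZ$, so $2\nu=0$ there. Hence $w=\Sq^1x$ for some
$x\in\rH^3(\cZ)$. The class $\Delta=x_A+x_C+t(u_A+u_C)$ satisfies $\Sq^1\Delta=0$, because
$\hat w$ is balanced. Its pullback to $\SU(8)$ is zero, because right translations are
homotopic to the identity.

Consider the Serre spectral sequence of $\SU(8)\to\cF\to BK$. The fibre is $2$-connected,
and its class of degree three transgresses to $c_2=0$. Hence $\Delta$ comes from
$\rH^3(BK)$, and $\rH^4(BK)$ injects into $\rH^4(\cF)$. Now $K$ is the central extension of
$\{\pm1\}\times\SO(3)^3$ by $\{\pm1\}$ of class $t^2+u_A+u_B+u_C$. So in degrees at most
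four, $\rH^*(BK)$ agrees with the polynomial ring $\FF_2[t,u_A,u_C,v_A,v_C]$. In degree
three, the kernel of $\Sq^1$ on this ring is spanned by $v_A$ and $v_C$. As $\Delta$ is
symmetric in $A$ and $C$, it equals $0$ or $v_A+v_C$. Replacing $x$ by $x+v$ if necessary,
we obtain $\Delta=0$. Finally set $y=\Sq^2x$ and $z=\Sq^4y$, so that $\hat y=\Sq^2\hat x$
and $\hat z=\Sq^4\hat y$.
\end{proof}

\para
Let $T_0$ be a point, with a map $\varepsilon_0:T_0\to\cZ$. Inductively, let $T_j$ be the
fibre product of $\varepsilon_{j-1}$ and $\pi_A$, and let $\varepsilon_j:T_j\to\cZ$ be
induced by $\pi_C$. We regard classes of $\cZ$ as classes on $T_j$ through $\varepsilon_j$.
By Lemma~\ref{lem:balanced} and induction, on each $T_j$ we have
\begin{equation}\label{eq:rel1}
ev=0,\qquad w^2=eu.
\end{equation}
Wu's formula gives $\Sq^2w=e+uf+v^2$, $\Sq^3w=vf$ and $\Sq(eu)=eu(1+w+e+uf+eu)$. Applying
$\Sq^4$ and $\Sq^6$ to $w^2=eu$, we get
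\begin{equation}\label{eq:rel2}
e^2+euf=u^6+v^4,\qquad u^7+uv^4=u^4v^2.
\end{equation}
Multiplying these by $v$ and by $e$, we deduce
\begin{equation}\label{eq:rel3}
u^6v=v^5,\qquad u^4v^3=0,\qquad eu^7=0,\qquad u^{12}=e^2u^6.
\end{equation}
In particular $u^{12}$ and $eu^6$ are killed by $u$ and by $v$.

\subsection{A push-forward formula}

Consider one step $\pi:T_j\to T_{j-1}$. From now on, letters without subscript denote
classes on $T_{j-1}$; on $T_j$ they become the classes with subscript $A$. Write
$b,c,\beta,\gamma$ for $u_B,u_C,v_B,v_C$, and set
$$\tau=t^2+u,\quad p=t\tau+v,\quad N=f+tp,\quad m=e+t^2N,\quad
\rho=e\tau^2+Np^2=m\tau^2+Nv^2.$$
The relations \eqref{eq:whitney} imply $\rho=0$ on $T_j$, and
$$b+c=\tau,\quad bc=N+ut^2,\quad\beta+\gamma=v,\quad\beta\gamma=m,\quad
b\beta+c\gamma=uv.$$
We regard $\rho$ as a monic polynomial of degree ten in an indeterminate $t$. We write
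$[t^k]$ for the coefficient of $t^k$, and $\Res$ for the coefficient of $t^{-1}$ in the
expansion at infinity.

\begin{lemma}\label{lem:push}
Let $F$ be a polynomial in $t,b,c,\beta,\gamma$ with coefficients in $\rH^*(T_{j-1})$, and
let $\bar F$ be obtained by exchanging $(b,\beta)$ and $(c,\gamma)$. Assume that the
relations \eqref{eq:whitney} reduce the {\rm trace} $F+\bar F$ to a polynomial $\Phi(t)$.
Then $\pi_*F=\Res(\Phi/\rho)$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_6$ be the Stiefel--Whitney roots of $\mathcal V$. The push-forward from
a Grassmann bundle is given by the universal formula
$$\pi_*F=\sum_{|I|=3}\frac{F_I}{\prod_{k\in I,\,l\notin I}(\xi_k+\xi_l)},$$
where $F_I$ is the value of $F$ when the tautological subbundle has roots
$(\xi_k)_{k\in I}$. (See \cite{Br} for complex bundles; the splitting principle gives the
same formula for real bundles modulo $2$.) It is enough to evaluate this sum over an
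algebraic closure of $\FF_2(u,v,f,e)$, with $u,v,f,e$ indeterminates. There
$t_I=\sum_{k\in I}\xi_k$ is unchanged when $I$ is replaced by its complement. The nine
factors of the denominator are the differences between $t_I$ and the nine other values of
$t$. These ten values are distinct, so they are the roots of $\rho$. The sum is therefore
$\sum\Phi(t_I)/\rho'(t_I)$ over the ten roots, which equals $\Res(\Phi/\rho)$.
\end{proof}

Set $M=\tau N+e$ and $J=t^2\tau M+v^2N$. The relations \eqref{eq:rel1} and \eqref{eq:rel2}
give $N^2p^2=t^{14}+\tau(u^6+v^4)+eut^2\tau^2$. From this we obtain $M\rho=\tau t^{14}$ and
$vN\rho=vt^{14}$ in $\rH^*(T_{j-1})[t]$. Thus
\begin{equation}\label{eq:inverse}
\tau/\rho=M/t^{14},\qquad p^2/\rho=J/t^{14}.
\end{equation}
For later use, we record that
\begin{align*}
\tau M&=t^8+ut^6+vt^5+wt^4+(e+u^3)t^2+u^2vt+eu+u^2f,\\
J&\equiv fv^2+v^3t+(uv^2+eu+u^2f)t^2+u^2vt^3\pmod{t^4}.
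\end{align*}

\subsection{Proof of Theorem~\ref{th:upper}}

\begin{lemma}\label{lem:six}
At every step of the tower, we have
\begin{align*}
\pi_*\big(t^2(xyzwu^{12})_C\big)&=yzu^{12},&
\pi_*\big(t^2(yzu^{12})_C\big)&=ze^2u^5,\\
\pi_*\big((ze^2u^5)_C\big)&=weu^6,&
\pi_*\big((weu^6)_C\big)&=u^2v^3,\\
\pi_*\big(t^3(u^2v^3)_C\big)&=vf,&
\pi_*\big((uvf)_C\big)&=1.
\end{align*}
\end{lemma}

\begin{proof}
Below, $G$ denotes an element of $\rH^*(T_{j-1})[t]$.

{\it First line.} The trace of $c^3$ is $\tau(\tau^2+bc)=\tau(w+tv)$. So that of $c^{12}$ is
$\tau^4(e^2u^2+t^4v^4)$. We have $\tau^3M=t^8N+u^4N+e\tau^3$, and $v^4$ kills the last two
terms. By \eqref{eq:inverse},
$$\pi_*(t^2Gc^{12})=e^2u^2\,[t^{11}]\,G\tau^3M.$$
The factor $e^2u^2$ allows us to compute modulo $v$ and $u^5$. Then
$\tau^3M=t^{12}+ut^{10}+ft^8+\cdots$ is even in $t$.

Since $c$ and $\gamma$ kill $c^{12}$, Lemma~\ref{lem:balanced} gives
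$(xyzwu^{12})_C=\hat x\hat y\hat z\hat w\,c^{12}$. The odd part of
$\hat x\hat y\hat z\hat w$ is $(wt+ut^3)(uyz+u^2xz+u^4xy)$. So the first push-forward is
$$e^2u^2(uw+uf)(uyz+u^2xz+u^4xy)=e^2u^6yz=yzu^{12}.$$
Similarly $(yzu^{12})_C=\hat y\hat z\,c^{12}$, and the odd part of $\hat y\hat z$ is
$t(u^2z+u^4y)$. The second push-forward is $e^2u^3(u^2z+u^4y)=ze^2u^5$.

{\it Second line.} Set $s=c+t^2$, so that $s^2=\tau s+N$. By \eqref{eq:whitney}, the traces
of $e_C=pp_B$ and of $se_C$ are $p^2$ and $0$. Hence the trace of $e_Cc^k$ is
$p^2(t^{2k}+Nq_k)$, where $q_k$ is a polynomial in $t^2$, $u$ and $N$. Expanding
$c^5=(s+t^2)(s^4+t^8)$ gives $q_5=u\tau^2+t^2N$. Since $p^2N=\rho+e\tau^2$, we obtain from
\eqref{eq:inverse}
\begin{equation}\label{eq:epush}
\pi_*(Ge_Cc^k)=[t^{13-2k}]\,GJ+e\,[t^{13}]\,Gq_k\tau M.
\end{equation}
In the last term we can set $v=0$. Then $q_k\tau M$ is even in $t$, and
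$q_5=t^6+ft^2+u^3$, so $q_5\tau M=t^{14}+ut^{12}+u^2t^{10}+\cdots$.

Since $c^2$ and $\gamma$ kill $e_Cc^5$, we have $(ze^2u^5)_C=\hat z\hat e\,e_Cc^5$. Moreover
$[t^3]\hat eJ=0$ and $[t^2]\hat eJ=e^2u+eu^2f+uv^4=u^7$. So \eqref{eq:epush} gives
$$u^{11}+eu^4(eu+u^4)=u^{11}+e^2u^5=weu^6.$$
Next $(weu^6)_C=\hat w\,e_Cc^6$. The last term of \eqref{eq:epush} vanishes by parity, and
the first is $[t]\hat wJ=wv^3+fv^3=u^2v^3$.

{\it Third line.} The trace of $c^2\gamma$ is $\tau uv+bcv=v(N+u^2)$, and
$\gamma^3=(v^2+m)\gamma+vm$. So the trace of $c^2\gamma^3$ is
$v\big(\rho+u^2v^2+m(w+tp)\big)$. As $ev=0$, we have $vm/\rho=vt^2/p^2$. Therefore
$$\pi_*(t^3c^2\gamma^3)=v\Res\frac{t^5(w+tp)}{p^2}=v(w+u^2)=vf.$$
The last class has degree nine, so we may set $u=v=f=e=0$. Then $\rho=t^{10}$,
$c^2=t^2c+t^4$, $\gamma^2=t^6$ and $f_C=c^2+t^2c+t\gamma$. Thus
$(uvf)_C=t^4c\gamma+t^7c$. Its trace is $t^9$, and its push-forward is $1$.
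\end{proof}

The class $xyzwu^{12}$ has degree $45=\dim\cZ$. Start from its pullback to $T_6$, and apply
the six formulas of Lemma~\ref{lem:six} in turn. Each multiplies the previous class by
another class and pushes it down one step. The result is $1\in\rH^0(T_0)$. Hence
$\varepsilon_6^*$ is nonzero on $\rH^{45}(\cZ)$. The complement of a point in $\cZ$ has no
cohomology in degree $45$, so $\varepsilon_6$ is onto. Thus every qubit is the end of a walk
of length six from the qubit given by $\varepsilon_0$, which was arbitrary.
Theorem~\ref{th:upper} is proved.\qed

\section{Application to networks}\label{sec:appl}

\subsection{Proof of Theorem~\ref{thi:network}}

The second assertion follows from Theorem~\ref{th:upper} and Lemma~\ref{lem:walk}. For the
first, let $R_1$ and $R_6$ be the qubits left idle by the first and the last gates. By
Theorem~\ref{th:lower} and the homogeneity of $\cQ$, the open set of $U\in\U(8)$ such that
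$d(R_1,UR_6U^{-1})>5$ is nonempty. By Lemma~\ref{lem:walk}, it contains no product of six
gates of the prescribed form. Shorter networks can be padded with identity gates, so they
are not universal either.\qed

\subsection{Proof of Theorem~\ref{thi:line}}

\para
Consider a product $U$ of at most six gates on $AB$ and $BC$. After merging and padding, it
has exactly six gates, on alternating pairs. By Lemma~\ref{lem:walk}, either
$d(A,UCU^{-1})\leq5$ or $d(C,UAU^{-1})\leq5$. Such products form a compact set, and $\U(8)$
is transitive on ordered edges. So Theorem~\ref{thi:line} follows from
Theorem~\ref{thi:network}(2) and the next lemma.

\begin{lemma}\label{lem:two}
There are edges $(Q,R)$ and $(\tilde Q,\tilde R)$ with $d(Q,\tilde Q)>5$ and
$d(R,\tilde R)>5$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the manifold of triples formed by a plane and two qubits preserving it. By
Theorem~\ref{th:lower}, the triples whose qubits are at distance more than five form a dense
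open subset of $\Sigma$. Let $\cY\subset\Sigma\times\Sigma$ be the set of pairs
$\big((E,Q,\tilde Q),(F,R,\tilde R)\big)$ such that $(Q,R)$ and $(\tilde Q,\tilde R)$ are
edges. It suffices to find a point of $\cY$ near which $\cY$ is a manifold and both
projections to $\Sigma$ are submersions.

Let $\cP(Q)$ be the manifold of pairs $(R,F)$, where $R$ is a neighbour of $Q$ and $F$ is a
plane preserved by $R$. The fibre of the first projection over $(E,Q,\tilde Q)$ is the fibre
product of $\cP(Q)$ and $\cP(\tilde Q)$ over $\Gr_2(\CC^8)$. By the implicit function
theorem, the first projection is a submersion wherever this fibre product is transverse.
The same holds for the second projection.

Let $\psi,\varphi\in\CC^2\otimes\CC^2$ be entangled. Set $E=\CC^2\otimes\psi$ and
$F=\varphi\otimes\CC^2$, so that $E\cap F=0$. Let $V$ act by $1$ on $E+F$ and by $i$ on its
orthogonal complement. With $Q=A$, $R=C$, $\tilde Q=VAV^{-1}$ and $\tilde R=VCV^{-1}$, we
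get a point of $\cY$. It depends real analytically on $(\psi,\varphi)$, which varies in a
connected manifold. So each of the two transversality conditions holds on a dense open set
of pairs as soon as it holds for one pair. Exchanging $A$ and $C$ exchanges the two
conditions. It remains to verify the first one for a single pair.

Take $\varphi=(|00\rangle+|11\rangle)/\sqrt2$ and $\psi=(1\otimes m)\varphi$, where $m$ is
invertible and not a multiple of a unitary. We identify an operator which is off-diagonal
for $F$ with its restriction $F\to F^\perp$. By Lemma~\ref{lem:conormal}, with $A$ and $C$
exchanged, the annihilator of the image of the tangent map of $\cP(A)\to\Gr_2(\CC^8)$ is
$i\cN_0$, where $\cN_0$ is the real space of maps
$$X:\ \varphi\otimes c\longmapsto\sum_{k=1}^3(\sigma_k\otimes1)\varphi\otimes\tau_kc,
\qquad\tau_k\text{ traceless and Hermitian.}$$
For $\tilde Q$ it is $iV\cN_0$. We have to show that $\cN_0\cap V\cN_0=0$.

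The vectors $(\sigma_k\otimes1)\varphi$ are orthonormal, so the Hermitian product is real on
$\cN_0$. Suppose that $X$ and $VX$ lie in $\cN_0$. Let $X_1$ be the component of $X$ with
values in $(E+F)^\perp$. Then $\langle X,VX\rangle=\|X\|^2+(i-1)\|X_1\|^2$ is real, so
$X_1=0$. Hence there is a matrix $l$ such that $X(\varphi\otimes c)\equiv lc\otimes\psi$
modulo $F$. With $\sigma_0=1$, we have the teleportation identity
$$a\otimes\psi=\tfrac12\sum_{k=0}^3(\sigma_k\otimes1)\varphi\otimes m\sigma_ka.$$
It gives $\tau_k=\frac12m\sigma_kl$ for $k=1,2,3$. These matrices are traceless, so $lm$ is a
scalar $\alpha$, and $\tau_k=\frac\alpha2m\sigma_km^{-1}$. They are Hermitian, so $\alpha$ is
real. If $\alpha\neq0$, then $m^*m$ commutes with every $\sigma_k$, contrary to the choice of
$m$. Therefore $X=0$.
\end{proof}

\end{document}
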